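# Renormalized Wolfram models for arbitrary Hamiltonians: optimal rates and exact solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every self-adjoint Hamiltonian is a limit of renormalized Wolfram models. In finite dimension we determine, up to constant factors, the least error attainable with an alphabet of given size. We also classify the Hamiltonians that polynomially large alphabets reproduce exactly, and find the optimal degree.

## 1. Introduction

A rewriting system that is hard to predict in detail [Wo02] may obey a simple law after coarse-graining [IG06]. Rodríguez Caballero [RC21] applied this idea to the multiway systems of the Wolfram model [Wo20]. He coarse-grained words to basis vectors multiplied by powers of $i$ and summed each level of the multiway system. As the alphabet grows, these sums, called *templates*, converge after normalization to a solution of the Schrödinger equation whose Hamiltonian is the Pauli-x matrix $X$.

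Here we keep that Wolfram model and study all renormalizations of the same kind. We prove three results.

1. Every self-adjoint operator $H$, bounded or not, is obtained in the limit (Theorem 1).
2. In dimension $d$, the least error with $B$ letters equals, up to constants, an explicit Diophantine function of $H$ (Theorem 2). It has order $1/B$ precisely when $H$ is rational in the sense defined below. It is $B^{-(d^2-1)/(2d^2-3)+o(1)}$ for almost every $H$. It is $o(B^{-1/2})$ for every $H$, and this bound is sharp.
3. If $H$ is rational and its energy gaps are commensurate, the templates can equal the wave function exactly at time step $\tau$. The least alphabet has order $\tau^{-m}$, where $m$ is read off the spectrum. Every other $H$ requires at least $\exp(\tau^{-c})$ letters (Theorem 3).

Other approaches to quantum mechanics in the Wolfram model include that of Gorard [Go20] and the recent one of Dündar, Arsiwalla and Elshatlawy [DAE25], who represent quantum gates and circuits by weighted multiway path sums. Writing amplitudes as path counts with phases is an old idea [FH65, ADH97]. It appears for string rewriting in [JW07], and Gaussian integer amplitudes appear in Elze's automata [El17].

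The closest precedent for Theorem 3 is Godsil's work on periodic quantum walks [Go08, Go17]. It shows that if $H$ is algebraic and carries an algebraic state to an algebraic state, then the gaps involved are commensurate. That argument uses the Gelfond–Schneider theorem, and Godsil credits the technique to Jennifer Lin. We reuse it, along with Galois arguments of a similar kind. The treatment of arbitrary Hermitian matrices and the sharp bounds on the alphabet are, to our knowledge, new.

## 2. Definition of the Wolfram model

Let $J=\{0,\dots,d-1\}$ or $J=\mathbb N$, and let $|j\rangle$, $j\in J$, be the standard basis of $\ell^2(J)$. Take an alphabet $\Sigma$ with $B$ letters, and one initial marker $v_j$ for each $j\in J$. A state is a marker followed by a word over $\Sigma$. The evolution rule is
$$
\Omega_B=\{\,w\mapsto wa \;:\; a\in\Sigma\,\}.
$$
Level $k$ of the multiway system started at $v_j$ contains $B^k$ states. This is the model of [RC21], where $B=K+1$. The markers let us treat all initial basis vectors at once.

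## 3. Renormalization

Let $\mathcal C=\{\zeta|j\rangle:\zeta^4=1,\ j\in J\}$. A *renormalization on $B$ letters* consists of

- a coarse-graining $\rho$ from states to $\mathcal C$, with $\rho(v_j)=|j\rangle$;
- a multiset $\omega$ of rules $|j\rangle\mapsto c$ with $c\in\mathcal C$, containing $B$ rules for each $j$.

We require that whenever $\rho(w)=\zeta|j\rangle$, the multiset $\{\rho(wa):a\in\Sigma\}$ is $\zeta$ times the multiset of right-hand sides of the rules for $|j\rangle$.

The *matrix* $A$ of the renormalization sends $|j\rangle$ to the sum of those right-hand sides. The $k$-th *template* from $v_j$ is the sum of $\rho$ over level $k$. By induction it equals $A^k|j\rangle$.

For example, in [RC21] there are $K$ copies of $|j\rangle\mapsto|j\rangle$ and one copy of $|j\rangle\mapsto-i|1-j\rangle$, so $A=KI-iX$.

For a matrix $A$, put
$$
b(A)=\sup_j\sum_l\big(|\operatorname{Re}A_{lj}|+|\operatorname{Im}A_{lj}|\big).
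$$

**Lemma 1.** *The matrix of a renormalization on $B$ letters has entries in $\mathbb Z[i]$ and satisfies $b(A)\le B$. Conversely, if $A$ has entries in $\mathbb Z[i]$ and $b(A)\le B$, then $2A$ is the matrix of a renormalization on $2B$ letters.*

*Proof.* The first claim is immediate. For the second, column $j$ of $2A$ is a sum of an even number, at most $2B$, of elements of $\mathcal C$. Add cancelling pairs $|j\rangle,-|j\rangle$ until there are $2B$ elements, and label them $c(j,a)$ with $a\in\Sigma$. Define $\rho(wa)=\zeta c(j,a)$ whenever $\rho(w)=\zeta|j\rangle$. ∎

## 4. Schrödinger equation

We compare the solution operator $e^{-itH}$ of $i\frac{d}{dt}|\Psi\rangle=H|\Psi\rangle$ with the normalized templates
$$
(A/\lambda)^{\lfloor t/\tau\rfloor},\qquad \lambda\in\mathbb C^\times,\quad \tau>0.
$$
The phase of $\lambda$ accounts for the choice of the zero of energy. The *error* of $(A,\lambda,\tau)$ is measured in operator norm:
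$$
\sup_{0\le t\le1}\big\|(A/\lambda)^{\lfloor t/\tau\rfloor}-e^{-itH}\big\|.
$$

The limit in [RC21] is the case $H=X$, $\lambda=K$, $\tau=1/K$. The factor $K^{-Kt}$ printed there should be read as $K^{-\lfloor Kt\rfloor}$, since otherwise the limit fails at $t=1/2$ along odd $K$.

We use two standard estimates for bounded self-adjoint $G,G'$ and $t\ge0$:
$$
\|e^{-itG}-e^{-itG'}\|\le t\|G-G'\|, \tag{1}
$$
$$
\|(I-i\tau G)^{\lfloor t/\tau\rfloor}-e^{-itG}\|\le\tau\|G\|+ye^{y},\qquad y=\tfrac12t\tau\|G\|^2. \tag{2}
$$
The first is Duhamel's formula. The second follows by telescoping from $\|I-i\tau G-e^{-i\tau G}\|\le\tau^2\|G\|^2/2$ and $\|I-i\tau G\|\le e^{\tau^2\|G\|^2/2}$.

### 4.1 Every Hamiltonian occurs

**Theorem 1.** *Let $H$ be any self-adjoint operator on $\ell^2(J)$. There are renormalizations with matrices $A_n$, numbers $\lambda_n>0$ and steps $\tau_n\to0$ such that, for every $j$,*
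$$
(A_n/\lambda_n)^{\lfloor t/\tau_n\rfloor}|j\rangle\longrightarrow e^{-itH}|j\rangle
$$
*uniformly on bounded intervals of $t\ge0$.*

*If each column of $H$ has at most $s$ nonzero entries, all of modulus at most $1$, then error at most $\varepsilon\in(0,1]$ is attained with at most $120s^3\varepsilon^{-2}$ letters, whatever the dimension.*

*Proof.* Let $M$ be Hermitian over $\mathbb Z[i]$ with $b(M)<\infty$, and let $p,q$ be positive integers. By Lemma 1, $A=2(pI-iM)$ is the matrix of a renormalization. With $\lambda=2p$ and $\tau=q/p$ we have $A/\lambda=I-i\tau M/q$.

Put $H_n=H\,1_{[-n,n]}(H)$. By the spectral theorem, $e^{-itH_n}\to e^{-itH}$ strongly, uniformly in $t$. The compressions of $H_n$ to finitely many coordinates are uniformly bounded and converge strongly to $H_n$. By the exponential series, their unitary groups converge strongly, uniformly on bounded intervals.

Approximating a compression by a matrix over $\mathbb Q(i)$ and using (1), we obtain $M,q$ with
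$$
\|(e^{-itM/q}-e^{-itH_n})|j\rangle\|\le1/n\qquad(j<n,\ 0\le t\le n).
$$
Choose $p$ so large that $\tau\le1/n$ and the bound (2) for $G=M/q$ is at most $1/n$ on $[0,n]$. This proves the first claim.

For the second, take $q=\lceil2s/\varepsilon\rceil$ and $p=q\lceil16s^2/\varepsilon\rceil$. Let $M$ be a Hermitian entrywise rounding of $qH$ to nearest Gaussian integers. Schur's test gives $\|M/q-H\|\le s/q\le\varepsilon/2$ and $\|M/q\|\le2s$. Since $\tau\le\varepsilon/(16s^2)$, the bound (2) is below $\varepsilon/2$ on $[0,1]$. Finally, $b(pI-iM)\le p+3sq\le60s^3\varepsilon^{-2}$. ∎

### 4.2 The optimal rate

From now on $H$ is a Hermitian $d\times d$ matrix that is not a multiple of $I$. Implied constants may depend on $H$. Let $E_H(B)$ be the infimum of the error over all renormalizations on at most $B$ letters and all $\lambda,\tau$.

For Hermitian $G$, let $\operatorname{vec}G\in\mathbb R^{d^2-1}$ list the numbers $G_{jj}-G_{00}$ for $j\ge1$, and $\operatorname{Re}G_{jl}$, $\operatorname{Im}G_{jl}$ for $j<l$. Put
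$$
\kappa=|\operatorname{vec}H|_\infty,\qquad \xi=\kappa^{-1}\operatorname{vec}H,\qquad H^\circ=H-H_{00}I.
$$
One coordinate of $\xi$ is $\pm1$. Let $r$ be the dimension of the $\mathbb Q$-span of the coordinates of $\xi$.

We call $H$ *rational* if $r=1$. Equivalently, $H=\beta_0I+\beta_1H_0$ with $\beta_0,\beta_1$ real and $H_0$ Hermitian over $\mathbb Z[i]$.

Write $\langle\!\langle y\rangle\!\rangle$ for the sup-norm distance from $y$ to the nearest integer vector, and define
$$
\Delta_H(B)=\min_{q\in\mathbb Z,\ q\ge1}\left(\frac qB+\frac{\langle\!\langle q\xi\rangle\!\rangle}{q}\right).
$$
The choice $q=\lceil\sqrt B\rceil$ shows that $\Delta_H(B)\le3B^{-1/2}$.

**Theorem 2.** *As $B\to\infty$, we have $E_H(B)\asymp\Delta_H(B)$.*

*Proof of the upper bound.* Let $q$ attain the minimum, so that $q\le3\sqrt B$. Let $M$ be the Hermitian matrix over $\mathbb Z[i]$ with $M_{00}=0$ for which $\operatorname{vec}M$ is an integer vector nearest to $q\xi$. Then $G=\kappa M/q$ satisfies
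$$
\|G-H^\circ\|=O(\langle\!\langle q\xi\rangle\!\rangle/q).
$$
Put $p=\lfloor B/4\rfloor$. For large $B$ we have $b(pI-iM)\le p+O(q)\le\lfloor B/2\rfloor$. Hence $A=2(pI-iM)$ is realized on at most $B$ letters.

Take $\tau=q/(\kappa p)$ and $\lambda=2pe^{i\tau H_{00}}$, so that $A/\lambda=e^{-i\tau H_{00}}(I-i\tau G)$. By (1) and (2), the error is $O(\tau+\|G-H^\circ\|)=O(\Delta_H(B))$.

*Proof of the lower bound.* Let $(A,\lambda,\tau)$ have error $\varepsilon$, with at most $B$ letters. We show that $\Delta_H(B)=O(\varepsilon)$. Since $\Delta_H\le3$, we may assume that $\varepsilon$ is below a small constant depending on $H$. Put $L=\|H\|$ and $t_0=\min(1,1/(4L))$.

*Step 1: the time step is small.* For $t<\tau$ the normalized template is $I$, whereas $\|e^{-itH}-I\|\ge2\sin(tL/2)$ for $0\le t\le t_0$. As $\varepsilon$ is small, this forces $\tau\le t_0$. Letting $t\uparrow\tau$ then gives $\tau=O(\varepsilon)$.

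*Step 2: each step has error $O(\tau\varepsilon)$.* Put
$$
U=A/\lambda,\qquad V=e^{-i\tau H},\qquad n=\lfloor t_0/\tau\rfloor\ge t_0/(2\tau),\qquad W=\sum_{k=0}^{n-1}U^k.
$$
For $k\le n$ we have $\|U^k-V^k\|\le\varepsilon$ and $\|V^k-I\|\le1/4$. Hence $\|W/n-I\|\le1/2$, and so $\|W^{-1}\|\le2/n$. Summing the two geometric series gives
$$
(U-V)W=U^n-V^n-(V-I)\sum_{k=0}^{n-1}(U^k-V^k).
$$
The right side has norm at most $\varepsilon+\tau Ln\varepsilon\le2\varepsilon$. Thus $\|U-V\|\le4\varepsilon/n$. Together with Step 1 this yields
$$
U=I-i\tau H+O(\tau\varepsilon).
$$
Also $|U_{00}|\ge1/2$, so $|\lambda|\le2|A_{00}|\le2B$.

*Step 3: extracting a rational approximation.* By Step 2,
$$
i(A-A_{00}I)=\lambda\tau\big(H^\circ+O(\varepsilon)\big).
$$
Multiplying by a suitable power of $i$, we obtain a matrix $N=\mu(H^\circ+O(\varepsilon))$ over $\mathbb Z[i]$ with $|\mu|=|\lambda|\tau$ and $\operatorname{Re}\mu\ge|\mu|/\sqrt2$. The integer vector $u=\operatorname{vec}(N+N^*)$ therefore satisfies
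$$
u=\nu\big(\xi+O(\varepsilon)\big),\qquad \nu=2\kappa\operatorname{Re}\mu>0.
$$
Let $q$ be the absolute value of $u$ at a coordinate where $\xi$ is $\pm1$. Then $q=\nu(1+O(\varepsilon))$ is a positive integer, and $u=q\xi+O(q\varepsilon)$. Consequently $\langle\!\langle q\xi\rangle\!\rangle/q=O(\varepsilon)$ and $q/B=O(|\lambda|\tau/B)=O(\varepsilon)$. ∎

**Corollary.**

1. *If $H$ is rational, then $E_H(B)\asymp1/B$. Otherwise $B\,E_H(B)\to\infty$.*
2. *For every $H$ with algebraic entries, and for Lebesgue-almost every $H$,*
$$
E_H(B)=B^{-r/(2r-1)+o(1)}.
$$
*For almost every $H$ we have $r=d^2-1$. In particular, a generic qubit has exponent $3/5$.*
3. *For every $H$, we have $E_H(B)=o(B^{-1/2})$. For every positive function $\varphi(B)\to0$, there is a qubit Hamiltonian with $\limsup E_H(B)\sqrt B/\varphi(B)=\infty$.*

*Proof.* By Theorem 2 it suffices to treat $\Delta_H$.

(1) Always $\Delta_H(B)\ge1/B$. If $H$ is rational, take $q$ with $q\xi$ integral. Conversely, suppose $B\Delta_H(B)$ is bounded along a sequence $B\to\infty$. The minimizers $q$ are then bounded, so one of them recurs infinitely often. It satisfies $\langle\!\langle q\xi\rangle\!\rangle=0$.

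(2) By (1) we may assume $n=r-1\ge1$. Choose a $\mathbb Q$-basis $\pm1,\alpha_1,\dots,\alpha_n$ of the span from among the coordinates of $\xi$. For every $\delta>0$ there is $c>0$ with
$$
\langle\!\langle q\alpha\rangle\!\rangle\ge c\,q^{-1/n-\delta}\qquad(q\ge1). \tag{3}
$$
For real algebraic $\alpha_1,\dots,\alpha_n$ with $1,\alpha_1,\dots,\alpha_n$ linearly independent over $\mathbb Q$, this is Schmidt's theorem [Sc70]. For almost every $\alpha$ it follows from the Borel–Cantelli lemma. It thus holds for almost every $H$, because almost every $H$ has $r=d^2-1$ and preimages of null sets under $H\mapsto\alpha$ are then null.

Put $\theta=1/n+\delta$. By (3),
$$
\Delta_H(B)\ge\min_q\big(q/B+cq^{-1-\theta}\big)\ge c'B^{-(1+\theta)/(2+\theta)}.
$$
For the reverse inequality, put $Q=B^{n/(2n+1)}$. Dirichlet's theorem gives $1\le q\le Q$ with $\langle\!\langle q\alpha\rangle\!\rangle\le Q^{-1/n}$. By (3), $q\ge c''Q^{1-n\delta}$. Fix a positive integer $D$ such that the coordinates of $D\xi$ are integer combinations of $1,\alpha_1,\dots,\alpha_n$. Using $Dq$ in the definition of $\Delta_H$ gives
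$$
\Delta_H(B)=O\big(Q/B+Q^{-1-1/n+n\delta}\big).
$$
As $\delta\to0$, both exponents of $B$ tend to $-(n+1)/(2n+1)=-r/(2r-1)$.

(3) Fix $\eta>0$. By compactness of the torus there is $R$ such that every multiple of $\xi$ is within $\eta$, modulo integer vectors, of some $q'\xi$ with $0\le q'\le R$. Hence for $Q\ge2R+2$ some integer $q\in[Q/2,Q]$ has $\langle\!\langle q\xi\rangle\!\rangle\le\eta$. Taking $Q=\lfloor\sqrt{\eta B}\rfloor$ gives $\Delta_H(B)\le4\sqrt{\eta/B}$ for large $B$. This proves the first claim.

For the second, let
$$
H=\begin{pmatrix}0&1\\1&\alpha\end{pmatrix},\qquad 0<\alpha<1.
$$
Suppose $\eta=|\alpha-p_0/q_0|$ satisfies $0<q_0\eta^2\le1$, and put $B=\lfloor1/(q_0\eta^2)\rfloor$. If $p/q=p_0/q_0$, then $|\alpha-p/q|=\eta$. Every other fraction satisfies
$$
\frac qB+\Big|\alpha-\frac pq\Big|\ge\frac qB+\frac1{qq_0}-\eta\ge\frac2{\sqrt{q_0B}}-\eta\ge\eta.
$$
Therefore $\Delta_H(B)\ge\eta\ge(2q_0B)^{-1/2}$.

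Now take $\alpha=\sum_k2^{-n_k}$, and apply this to the $k$-th partial sum, for which $q_0=2^{n_k}$. The resulting $B=B_k$ can be made arbitrarily large by choosing $n_{k+1}$ large. Choose the $n_k$ recursively so that $\varphi(B_k)\le2^{-n_k/2}/k$. Then $\Delta_H(B_k)\sqrt{B_k}/\varphi(B_k)\ge k/\sqrt2$. ∎

The slower rate for irrational $H$ comes from using the same rules at every level. Suppose instead that $\omega$ may depend on the level, so that the templates are $A_{k-1}\cdots A_0|j\rangle$. The familiar device of rounding partial sums then restores the rate $1/B$, even for time-dependent Hamiltonians.

**Proposition.** *Let $H(t)$ be a bounded measurable family of Hermitian $d\times d$ matrices on $[0,1]$, with propagator $U(t)$. There are level-dependent renormalizations on $O(K)$ letters with*
$$
(2K)^{-\lfloor tK\rfloor}A_{\lfloor tK\rfloor-1}\cdots A_0=U(t)+O(1/K)
$$
*uniformly on $[0,1]$.*

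*Proof.* Round $K\int_0^{k/K}H$ to a Hermitian matrix $F_k$ over $\mathbb Z[i]$. The rounding errors $R_k=F_k-K\int_0^{k/K}H$ are $O(1)$, and $R_0=0$. Put $M_k=F_{k+1}-F_k=O(1)$ and $A_k=2(KI-iM_k)$. Lemma 1 applies at each level with a common alphabet of size $O(K)$. The matrices
$$
Z_k=(I+iR_k/K)\,(2K)^{-k}A_{k-1}\cdots A_0
$$
satisfy $Z_0=I$ and
$$
Z_{k+1}=\Big(I-i\int_{k/K}^{(k+1)/K}H+O(K^{-2})\Big)Z_k.
$$
The matrices $U(k/K)$ satisfy a recursion of the same form. The discrete Gronwall inequality gives $Z_k-U(k/K)=O(1/K)$ for $k\le K$. The claim follows because $R_k=O(1)$ and $U$ is Lipschitz. ∎

### 4.3 Exact solutions

We return to rules that do not depend on the level. A renormalization is *exact with step $\tau$* if $A=\lambda e^{-i\tau H}$ for some $\lambda\ne0$. Its normalized templates then equal the wave function at all times $k\tau$. Let $B_H(\tau)$ be the least number of letters of an exact renormalization with step in $(0,\tau]$, or $\infty$ if there is none.

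Write $H=\sum_{j=0}^{\ell}e_jP_j$, with distinct eigenvalues $e_0<\dots<e_\ell$ and spectral projections $P_j$. The spectrum is *commensurate* if $e_j=e_0+gn_j$ for some $g>0$ and integers $n_j$. In that case we choose $g$ so that $\gcd(n_1,\dots,n_\ell)=1$, and put
$$
m=n_\ell,\qquad S=\sum_j(2n_j-m)P_j.
$$
Then $H-\frac g2S$ is a real multiple of $I$.

**Theorem 3.**

**(a)** *If $H$ is rational and its spectrum is commensurate, then $B_H(\tau)\asymp\tau^{-m}$ as $\tau\to0$.*

**(b)** *For every other $H$ there is $c>0$ such that $B_H(\tau)\ge\exp(\tau^{-c})$ for all small $\tau$. If moreover the spectrum is commensurate, or the entries of $H$ are algebraic, then $B_H(\tau)=\infty$ for all small $\tau$.*

The proof uses three classical theorems.

- *Gelfond–Schneider* [Ba75]. If $y\ne0$, $e^y$ is algebraic, and $\beta$ is algebraic and irrational, then $e^{\beta y}$ is transcendental.
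- *Six exponentials* [La66, Ra68]. If $x_1,x_2$ are linearly independent over $\mathbb Q$, and so are $y_1,y_2,y_3$, then at least one $e^{x_jy_k}$ is transcendental.
- *Baker* [Ba75], in multiplicative form. For fixed nonzero algebraic $\gamma_1,\dots,\gamma_n$ there is $C>0$ such that, for all integers $b_1,\dots,b_n$, the number $|\gamma_1^{b_1}\cdots\gamma_n^{b_n}-1|$ is either $0$ or at least $(2+\max|b_j|)^{-C}$.

We write $h$ for the absolute logarithmic Weil height. Its basic properties and Dirichlet's unit theorem can be found in [BG06].

*Proof.* We start with an observation about commensurate spectra. Suppose a real number $u$ and a permutation $\pi$ satisfy $un_j=n_{\pi(j)}-n_{\pi(0)}$ for all $j$. Comparing the diameters of the two sets of values gives $|u|=1$. Comparing their minima then gives
$$
\text{either }\ u=1,\ n_{\pi(j)}=n_j,\qquad\text{or}\qquad u=-1,\ n_{\pi(j)}=m-n_j. \tag{4}
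$$

*Step 1: the construction for (a).* Since $H$ is rational, some Hermitian matrix over $\mathbb Z[i]$ has the form $H_0=\beta I+\gamma S$, with $\beta$ real and $\gamma>0$. Its eigenvalues $f_j$ satisfy $f_j-f_0=2\gamma n_j$.

Consider the splitting field of its characteristic polynomial over $\mathbb Q(i)$. It contains $\gamma$ and, by Lagrange interpolation, the entries of each $P_j$. Every automorphism $\sigma$ of this field over $\mathbb Q(i)$ permutes the $f_j$ and the $P_j$ by the same permutation $\pi$. Hence $(\sigma\gamma)n_j=\gamma(n_{\pi(j)}-n_{\pi(0)})$, and (4) holds with $u=\sigma\gamma/\gamma$.

In both cases of (4), $\sigma$ fixes the matrix polynomial
$$
Q(K)=\sum_j(K-i\gamma)^{n_j}(K+i\gamma)^{m-n_j}P_j. \tag{5}
$$
Its coefficients therefore have entries in $\mathbb Q(i)$. Let $D$ be a positive integer that clears their denominators. For every positive integer $K$, Lemma 1 realizes $2DQ(K)$ on $O(K^m)$ letters. Moreover,
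$$
Q(K)=(K^2+\gamma^2)^{m/2}e^{-i\theta S},\qquad\theta=\arctan(\gamma/K).
$$
This renormalization is thus exact, with step $2\theta/g\le2\gamma/(gK)$. Taking $K=\lceil2\gamma/(g\tau)\rceil$ gives $B_H(\tau)=O(\tau^{-m})$.

*Step 2: all exact models use one number field.* Now let $H$ be arbitrary. Let $\Gamma$ be the additive group of real $t$ for which $e^{-itH}$ is proportional to a matrix over $\mathbb Q(i)$. We may assume that $\Gamma$ has arbitrarily small positive elements, since otherwise $B_H(\tau)=\infty$ for small $\tau$.

Fix $t_1\in\Gamma$ with $0<t_1<2\pi/(e_\ell-e_0)$, and a matrix $A_1$ over $\mathbb Q(i)$ proportional to $e^{-it_1H}$. The numbers $e^{-it_1e_j}$ are distinct, so the $P_j$ are the spectral projections of $A_1$. Let $F\subset\mathbb C$ be the splitting field of the characteristic polynomial of $A_1$ over $\mathbb Q(i)$. The $P_j$ have entries in $F$, and each $\sigma\in\operatorname{Gal}(F/\mathbb Q(i))$ satisfies $\sigma P_j=P_{\pi(j)}$ for a permutation $\pi$ depending on $\sigma$.

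Let $t\in\Gamma$, and let $A=\lambda e^{-itH}$ have entries in $\mathbb Q(i)$. Its eigenvalues are $\mu_j=\operatorname{tr}(AP_j)/\operatorname{tr}P_j$. Hence
$$
\mu_j\in F,\qquad \sigma\mu_j=\mu_{\pi(j)},\qquad \mu_j/\mu_0=e^{-it(e_j-e_0)}. \tag{6}
$$

Suppose further that $A$ is the matrix of a renormalization on $B$ letters. Then the $\mu_j$ are algebraic integers. Their conjugates over $\mathbb Q$ are eigenvalues of $A$ or of $\bar A$, so they have modulus at most $b(A)\le B$. It follows that
$$
h\big(e^{-it(e_\ell-e_0)}\big)=h(\mu_\ell/\mu_0)\le\log B. \tag{7}
$$

*Step 3: commensurate spectrum.* Take a small positive $t\in\Gamma$ and put $x=e^{-itg}$. By (6), each $x^{n_j}$ lies in $F$, and
$$
\sigma(x^{n_j})=x^{n_{\pi(j)}-n_{\pi(0)}}.
$$
Since the $n_j$ have greatest common divisor $1$, we get $x\in F$ and $\sigma x=x^u$ for some integer $u$. The field $F$ contains finitely many roots of unity, so $x$ is not a root of unity when $t$ is small. Thus $un_j=n_{\pi(j)}-n_{\pi(0)}$, and (4) gives
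$$
\sigma x=x^{\pm1},\qquad \sigma S=\pm S.
$$

Let $\beta$ be a nonzero entry of $S$. The matrix $R=S/\beta$ is fixed by every $\sigma$, so it has entries in $\mathbb Q(i)$. The Hermitian matrices $R+R^*$ and $i(R-R^*)$ are real multiples of $S$, and they are not both zero. Hence $H$ is rational. This proves (b) for commensurate spectra.

Next, $x+x^{-1}$ is real and fixed by every $\sigma$, so it is rational. The minimal polynomial of $x$ over $\mathbb Z$ therefore has the form $aY^2+a'Y+a$ with $a>0$, and $h(x)=\frac12\log a$. Also
$$
(gt)^2\ge|x-1|^2=2+a'/a\ge1/a,
$$
because the middle quantity is a positive multiple of $1/a$. For an exact renormalization with step $t$, inequality (7) now gives
$$
\log B\ge h(x^m)=m\,h(x)\ge-m\log(gt).
$$
Thus $B\ge(gt)^{-m}$, which completes (a).

*Step 4: incommensurate spectrum.* Put $w=e_\ell-e_0$, and choose $j$ such that $(e_j-e_0)/w$ is irrational. By (6), both $e^{-itw}$ and $e^{-it(e_j-e_0)}$ are algebraic for every $t\in\Gamma$. If $H$ has algebraic entries, this contradicts the Gelfond–Schneider theorem. That proves the last assertion of (b).

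In general, the six exponentials theorem shows that $\Gamma$ has rank at most $2$. So
$$
\Lambda=\{e^{-itw}:t\in\Gamma\}
$$
is a subgroup of $F^\times$ of finite rank. Let $\mathcal S$ consist of the infinite places of $F$ and the finitely many primes occurring in a maximal multiplicatively independent subset of $\Lambda$. Every element of $\Lambda$ has a nonzero power in the group generated by that subset, and is therefore an $\mathcal S$-unit.

By Dirichlet's theorem, the $\mathcal S$-units form a finitely generated group whose logarithmic embedding is a lattice and has finite kernel. So each $x\in\Lambda$ is a product of powers of fixed generators, with exponents $O(1+h(x))$. Baker's theorem gives $C>0$ such that
$$
|x-1|\ge(2+h(x))^{-C}\qquad(x\in\Lambda,\ x\ne1).
$$
For an exact renormalization with small step $t$, take $x=e^{-itw}$ and use (7):
$$
tw\ge|x-1|\ge(2+\log B)^{-C}.
$$
Hence $\log B\ge t^{-1/(2C)}$ for all sufficiently small $t$. This proves (b). ∎

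**Examples.**

- For $H=X$ we have $m=1$, and (5) is $KI-iX$. The model of [RC21] is therefore already exact, provided one takes $\lambda=\sqrt{K^2+1}$ and $\tau=\arctan(1/K)$. Its alphabet has the optimal order.
- For the adjacency matrix $H$ of the path on three vertices, $m=2$ and $2Q(K)=(2K^2+1)I-H^2-2iKH$. An alphabet of order $\tau^{-2}$ is necessary and sufficient.
- The path on four vertices has energy differences $1$ and $\sqrt5$. It is approximated at rate $1/B$, but has no exact model with small step.
- The spin-$3/2$ operator $J_x$ has commensurate spectrum, but its entries $\sqrt3/2$ and $1$ give $r=2$. It has no exact model with small step, and its optimal error is $B^{-2/3+o(1)}$.

**Remark 1.** The lower bounds in Theorem 3 use only the first templates. They hold for every coarse-graining into $\mathcal C$, even one that induces no closed system of rules.

**Remark 2.** The four exponentials conjecture [Wa22] is the six exponentials statement with only two numbers $y_1,y_2$. If it holds, then $B_H(\tau)=\infty$ for small $\tau$ throughout case (b).

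Indeed, $\Gamma$ in Step 4 would have rank at most $1$. It is finitely generated, because the map $\Gamma\to\Lambda$ has cyclic kernel and finitely generated image. It would thus be cyclic, contrary to the assumption in Step 2.

This conjecture follows from Schanuel's conjecture. A proof of the latter was announced by OpenAI in December 2026 and had not been peer reviewed when reported in [Law26, Remark 1]. None of our theorems depends on it.

## Conclusions

The Pauli-x construction extends to every Hamiltonian, and in finite dimension its cost is governed by arithmetic. The best error is determined by how well the direction of $H$ can be approximated by rational directions. Exact templates with polynomially many letters exist precisely when that direction is rational and the evolution is periodic up to a phase.

As in [RC21], the coarse-graining is built from the Hamiltonian and the number of branches grows exponentially. These results therefore give no efficient classical simulation of quantum systems. Theorem 2 concerns coarse states that carry only a basis index and a phase. We leave open the optimal rate when they also carry a bounded amount of hidden memory.
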